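\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\rc}{rc}

\title{Upward-Planar L-Drawings Are Easy with One Sink and Hard with One Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
An upward-planar L-drawing is a crossing-free drawing of a directed acyclic graph in which every edge leaves its tail vertically upward and enters its head horizontally.
Angelini, Chaplick, Cornelsen and Da Lozzo asked how hard it is to decide whether such a drawing exists for digraphs with a single source, for digraphs with a single sink, and for plane digraphs.

We answer these three questions.
Using the marker decomposition behind the UP-tree, we show that the problem takes quadratic time for single-sink digraphs, but is \textsf{NP}-complete for biconnected single-source digraphs.
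If the planar embedding is prescribed, it can be solved in $O(n^{3/2})$ time for any number of sources and sinks.
\end{abstract}

\section{Introduction}

In an \emph{L-drawing} of a directed graph (digraph), each edge consists of a vertical segment at its tail and a horizontal segment at its head~\cite{ldrawings}.
The drawing is \emph{upward-planar} if no two edges cross and every head lies above its tail.
Such drawings are special \emph{upward planar drawings}, in which the edges may be arbitrary $y$-monotone curves.
Deciding whether a digraph has an upward planar drawing is \textsf{NP}-complete~\cite{gt}.
It becomes tractable when the planar embedding is fixed~\cite{bdlm}, when there is a single source~\cite{bdmt,hl}, and when the number of sources is bounded~\cite{param}.
By symmetry, the same holds for sinks.

Upward-planar L-drawings are well understood for planar digraphs with one source and one sink on a common face.
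Chaplick et al.~\cite{planarL} showed that such a digraph has an upward-planar L-drawing exactly if it has a bitonic $st$-ordering, a notion due to Gronemann~\cite{gronemann}.
This can be tested in linear time, both for a fixed embedding~\cite{gronemann} and over all embeddings~\cite{abfg,planarL}.

Angelini et al.~\cite{accd} went beyond this case.
They characterized the plane digraphs with an upward-planar L-drawing as the subgraphs of plane $st$-graphs with a bitonic $st$-ordering.
For digraphs with a single source or a single sink, they gave linear-time tests in two situations: the embedding is prescribed, or the digraph is biconnected and series-parallel.
Sources and sinks need separate treatment here, because reversing all edges does not preserve the existence of a drawing.
Their work leaves open the complexity for general single-source digraphs, for general single-sink digraphs, for plane digraphs with many sources and sinks, and for arbitrary digraphs.
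To our knowledge, no progress on these questions has been published since.

The first two questions call for a search through all upward embeddings of a digraph with one source or one sink.
Br\"uckner, Himmel and Rutter~\cite{bhr} introduced the UP-tree for searches of this kind.
Building on the work of Hutton and Lubiw~\cite{hl}, they replace the virtual edges of an SPQR-tree by small digraphs called markers.
An upward embedding then breaks up into independent choices for the skeletons.
They use this to extend partial embeddings, where each constraint concerns a single skeleton.
The constraints imposed by L-drawings are different in that they tie together the choices of many skeletons.

\paragraph{Contribution and Outline.}
We settle the four questions above.
For an $n$-vertex digraph, deciding whether an upward-planar L-drawing exists
\begin{enumerate}[label=(\roman*)]
\item takes $O(n^{3/2})$ time if the planar embedding is prescribed,
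\item takes $O(n^2)$ time if there is a single sink, and polynomial time for any fixed number of sinks, and
\item is \textsf{NP}-complete, even for biconnected digraphs with a single source.
\end{enumerate}
So, unlike for upward planarity, one source and one sink lead to different complexities.
Both (ii) and (iii) rest on the marker decomposition.
With a single sink, the dependencies between the children of a skeleton form a 2-SAT instance.
With a single source, one component can tie three choices together.

Section~\ref{sec:prelim} fixes the notation.
In Section~\ref{sec:conflicts} we characterize the upward embeddings of L-drawings by one forbidden pattern and derive (i).
Section~\ref{sec:markers} adapts the marker decomposition to this pattern.
We prove (ii) in Section~\ref{sec:sink} and (iii) in Section~\ref{sec:source}.
A star ($\star$) indicates that the proof is deferred to the appendix.

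\section{Preliminaries}
\label{sec:prelim}

Input digraphs are simple, acyclic and planar.
We also assume that they are connected, since connected components can be drawn separately.
Auxiliary digraphs may have parallel edges.
A digraph is \emph{plane} if a planar rotation system and an outer face are given.

\paragraph{Upward Embeddings.}
A \emph{list system} orders the incoming edges of each vertex into an \emph{in-list} and its outgoing edges into an \emph{out-list}.
It is an \emph{upward embedding} if these are the left-to-right orders of some upward planar drawing.
\emph{Mirroring} reverses all lists.
Every list system defines a rotation system, in which the clockwise order at a vertex is its out-list followed by its reversed in-list.

An \emph{angle} is a pair of clockwise consecutive edges at a vertex.
It is \emph{small} if it lies between two consecutive entries of a list, and \emph{flat} if one edge is incoming and the other is outgoing.
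Each source and each sink has one further angle, which is \emph{large}.
A small angle between two incoming edges is a \emph{top}.
For a face~$f$, let $\delta(f)$ be the number of tops in~$f$ minus the number of large angles at sources in~$f$.
Along~$f$, the angles between two incoming edges alternate with the angles between two outgoing edges.
Hence the number of small angles in~$f$ exceeds the number of large angles by~$2\delta(f)$, and the standard characterization of upward embeddings reads as follows.

\begin{lemma}[\cite{bdlm,dgl}]
\label{lem:count}
A list system of a connected acyclic digraph is an upward embedding with outer face~$h$ if and only if its rotation system is planar, $\delta(h)=-1$, and $\delta(f)=1$ for all other faces~$f$.
\end{lemma}

In particular, \emph{the outer face of a single-source digraph contains no top}.

\begin{lemma}[\cite{bdmt}]
\label{lem:unique}
A plane single-source digraph whose source is not a cutvertex has at most one upward embedding.
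In linear time one can find it or report that there is none.
\end{lemma}

\paragraph{L-Drawings.}
In an L-drawing, no two vertices share an $x$- or a $y$-coordinate.
Edges with a common tail or a common head may overlap, and this does not count as a crossing.
Pulling the overlapping edges of an upward-planar L-drawing apart yields an upward embedding.
Its in-lists are sorted by the $x$-coordinates of the tails.
Each out-list consists of the edges that turn left, by increasing height, followed by the edges that turn right, by decreasing height.

A \emph{plane $st$-graph} is a plane acyclic digraph with a single source~$s$, a single sink~$t$, and the edge $(s,t)$ on the outer face.
Let $v_1,\dots,v_k$ be the successors of one of its vertices from left to right.
They contain a \emph{valley} if, for some $1<i\le j<k$, there are directed paths from $v_i$ to $v_{i-1}$ and from $v_j$ to~$v_{j+1}$.

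\begin{lemma}[\cite{planarL,gronemann}; see also~\cite{accd}]
\label{lem:valley}
A plane $st$-graph has an upward-planar L-drawing that respects its embedding if and only if it contains no valley.
\end{lemma}

\paragraph{SPQR-Trees.}
We use the SPQR-tree of a biconnected multigraph, rooted at a reference edge~\cite{dt}.
It has linear size and can be built in linear time~\cite{gm}.
Each node~$\mu$ has two \emph{poles} and a \emph{pertinent graph}~$G(\mu)$, which does not contain the reference edge.
For a Q-node, $G(\mu)$ is a single edge.
Otherwise, $G(\mu)$ arises from the \emph{skeleton} of~$\mu$ by replacing each edge with the pertinent graph of a child.
We do not count the \emph{parent edge} between the poles as part of the skeleton.
The skeleton is a path for an S-node and a set of parallel edges for a P-node.
For an R-node, it becomes triconnected when the parent edge is added.
Thus, the skeleton of an S- or R-node has at most two planar embeddings with both poles on the outer face.

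\section{L-Drawings and Upward Embeddings}
\label{sec:conflicts}

In this section we determine which upward embeddings belong to L-drawings.
We then show how to find one when the planar embedding is fixed.

\subsection{Conflicts}

Let $e$ precede $e'$ in an out-list, not necessarily immediately.
The two edges form a \emph{conflict} if $e$ is not last in the in-list of its head and $e'$ is not first in the in-list of its head.

An upward-planar L-drawing has no conflict.
To see this, let $e=(u,v)$ precede $e'=(u,v')$, and suppose that $v$ is lower than~$v'$.
Then $e$ turns left.
An edge that follows $e$ in the in-list of~$v$ has its tail to the right of~$u$, so its horizontal segment would cross the vertical segment of~$e'$.
Hence $e$ is last.
If $v'$ is lower than~$v$, then $e'$ is first by symmetry.

For the converse we augment the digraph, as Angelini et al.~\cite{accd} do.

\begin{lemma}[$\star$]
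\label{lem:augment}
Every conflict-free upward embedding of a digraph~$G$ extends to a conflict-free upward embedding of
\begin{enumerate}[label=(\roman*)]
\item a single-sink digraph that arises from~$G$ by adding a new sink~$t$ and one outgoing edge at each sink of~$G$, and of
\item a plane $st$-graph.
\end{enumerate}
\end{lemma}

Suppose that the $st$-graph from Lemma~\ref{lem:augment} has a valley at a vertex~$u$.
The edge $(u,v_i)$ and the path from $v_i$ to $v_{i-1}$ form a $y$-monotone curve that runs to the right of $(u,v_{i-1})$.
So $(u,v_{i-1})$ is not last in its in-list.
Likewise, $(u,v_{j+1})$ is not first in its in-list, and the two edges form a conflict.
Hence there is no valley, and Lemma~\ref{lem:valley} provides an L-drawing.
By Lemma~\ref{lem:unique} this drawing has the given lists.
Deleting the added vertices and edges proves our characterization.

\begin{theorem}
\label{thm:char}
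An upward embedding is realized by an upward-planar L-drawing if and only if it has no conflict.
\end{theorem}

\subsection{Fixed Planar Embeddings}

A plane digraph~$G$ can have exponentially many upward embeddings, which differ in their large angles.
We describe them by potentials, as is customary for planar flows~\cite{mn}.
The point is that the absence of a conflict is then a difference constraint.

Encode an upward embedding by the function~$y$ that is $0$ on small angles and $1$ on all other angles.
Compute one upward embedding~$y_0$ of the plane digraph in $O(n\log^3 n)$ time~\cite{bdlm,bkmnw}, and reject if there is none.
By Lemma~\ref{lem:count}, an integer function~$y$ encodes an upward embedding of the plane digraph exactly if
\begin{enumerate}[label=(\alph*)]
\item it has the same sum as~$y_0$ at every vertex and in every face, and
\item it is at least~$1$ on flat angles and at least~$0$ on all other angles.
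\end{enumerate}
The \emph{medial digraph} has a node for each edge of~$G$ and an arc from $e$ to~$e^+$ for each angle $(e,e^+)$.
It is connected and plane.
Each of its faces is bounded by a directed closed walk, formed by the angles at one vertex or in one face of~$G$.
So (a) holds if and only if there is an integer potential~$\varphi$ on its nodes with $y(e,e^+)=y_0(e,e^+)+\varphi(e^+)-\varphi(e)$ for all angles.
For a directed walk~$W$ from $f$ to~$f'$, the sum of~$y$ along~$W$ is then $y(W)=y_0(W)+\varphi(f')-\varphi(f)$.
Every lower bound on $y(W)$ is therefore a difference constraint on~$\varphi$.
This covers~(b).

Now let $e$ and $e'$ be distinct edges with a common tail~$u$.
Let $W(e,e')$ consist of the angle to the right of~$e$ at its head, the angles at~$u$ clockwise from $e$ to~$e'$, and the angle to the left of~$e'$ at its head.
This is a directed walk in the medial digraph.
Its first angle is small exactly if $e$ is not last in its in-list.
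Its middle angles are all small exactly if $e$ precedes~$e'$.
Its last angle is small exactly if $e'$ is not first in its in-list.
So $y$ is conflict-free if and only if
\begin{enumerate}[label=(\alph*),start=3]
\item $y(W(e,e'))\ge 1$ for all such $e,e'$.
\end{enumerate}

Represent each constraint $y(W)\ge c$ by an arc of length $y_0(W)-c$ from the start of~$W$ to its end.
The constraints have an integer solution if and only if there is no negative cycle.
The arcs for (c) can be compressed to linear size.
For each vertex~$u$, add a copy of the directed cycle of angles at~$u$, with lengths~$y_0$.
Consider an outgoing edge~$e$ of~$u$.
Let $(f,e)$ and $(e,f')$ be the angles at its head, and let $(e,e^+)$ be the next angle at~$u$.
Add an arc of length $y_0(f,e)+y_0(e,e^+)-1$ from $f$ to the copy of~$e^+$, and an arc of length $y_0(e,f')$ from the copy of~$e$ to~$f'$.
The walks through the copied cycle express all constraints (c) at~$u$.
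The only further constraints they express are of the form $y(W)\ge1$ for walks~$W$ that make a full turn around~$u$, and these follow from (a) and~(b).
The resulting digraph has $O(n)$ arcs, with integer lengths of at least~$-1$.
Goldberg's algorithm~\cite{goldberg} tests it for a negative cycle in $O(n^{3/2})$ time.

\begin{theorem}
\label{thm:plane}
It can be decided in $O(n^{3/2})$ time whether a plane digraph has an upward-planar L-drawing that respects its embedding.
\end{theorem}

\section{Markers and Upward Embeddings}
\label{sec:markers}

The idea behind the UP-tree is that, in a single-source digraph, every pertinent graph behaves like a marker of constant size~\cite{bhr,hl}.
Conflicts depend on which edges are first and last in their lists, so we need a version of this statement that keeps track of the lists.
We prove it by counting angles, in the spirit of~\cite{param,dgl}.

\subsection{Stalks and Arches}

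A \emph{component} is an acyclic digraph~$H$ with two poles such that all sources of~$H$ are poles and adding an edge between the poles makes $H$ biconnected.
It is a \emph{stalk} if it has one source and an \emph{arch} if it has two.
We write $u$ and~$v$ for the poles, where $u$ is always a source.
The \emph{marker} of a stalk is the edge $(u,v)$.
The marker of an arch consists of a new sink~$w$ and the edges $(u,w)$ and $(v,w)$.
These are the markers $M_{uv}$ and~$M_t$ of~\cite{bhr}.

An upward embedding of~$H$ is \emph{admissible} if both poles, and the large angles of all sources, are on the outer face.
No pole is a cutvertex of~$H$, so each pole has exactly one angle in the outer face, its \emph{outer angle}.
The poles divide the boundary of the outer face into two \emph{sides}.

Let $H$ be an admissibly embedded stalk.
Its outer face contains no top.
Hence the outer angle at~$v$ cuts the out-list of~$v$ into a prefix and a suffix, which we call the \emph{left part} and the \emph{right part}.
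Either or both may be empty.

Let $H$ be an admissibly embedded arch.
By Lemma~\ref{lem:count}, its outer face contains exactly one top.
Each side leads from the last outgoing edge of one pole to the first outgoing edge of the other.
The pole whose last edge starts the side with the top is the \emph{left foot}, and the other pole is the \emph{right foot}.
Mirroring swaps the feet.

Add a new source with edges to both poles, so that the side with the top lies in an inner face.
By Lemma~\ref{lem:count}, the result is an upward embedding in which the edge to the left foot comes first.
Conversely, deleting the new source from such an embedding leaves an admissible embedding with this left foot.

\subsection{Composing Embeddings}

Let $K$ be a connected acyclic digraph made up of markers, and let $D$ arise from~$K$ by replacing each marker with a corresponding component.
Take a list system of~$K$ and admissible embeddings of the components.
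They are \emph{compatible} if
\begin{itemize}
\item every arch has the same left foot as its marker, and
\item a stalk has a nonempty left (right) part only if its marker is first (last) in its in-list.
\end{itemize}
Their \emph{composition} is the following list system of~$D$.
At each source of a component, replace the marker edge in the out-list by the out-list of the component.
At the pole~$v$ of each stalk, replace the marker in the in-list by the in-list of the stalk.
Then prepend the left part to the out-list of~$v$ and append the right part to it.

\begin{lemma}[$\star$]
\label{lem:compose}
The composition is an upward embedding of~$D$ if and only if the list system of~$K$ is an upward embedding.
In this case the two outer faces correspond to each other.
\end{lemma}

Now let $G$ be a biconnected digraph with a single source~$s$ and at least three vertices, and let $s^+$ be a successor of~$s$.
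Add a reference edge parallel to $(s,s^+)$ and consider the SPQR-tree rooted at it.
The root is a P-node whose pertinent graph is~$G$.
The source~$s$ lies in a pertinent graph only as a pole, so all pertinent graphs are components.
For an inner node~$\mu$, let $K(\mu)$ be its skeleton with each edge replaced by the marker of the corresponding child.
Then $K(\mu)$ is a component with the same poles and sources as~$G(\mu)$.
From now on we identify a node with its pertinent graph.

\begin{lemma}[$\star$]
\label{lem:decompose}
The admissible embeddings of~$G(\mu)$ are exactly the compositions of an admissible embedding of~$K(\mu)$ with compatible admissible embeddings of the children.
If $\mu$ is an arch, $G(\mu)$ and $K(\mu)$ have the same left foot.
If $\mu$ is a stalk, the left (right) part of~$G(\mu)$ is empty if and only if this holds for~$K(\mu)$ and for the child that is first (last) in the in-list of~$v$.
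\end{lemma}

Let $\mu$ be an S- or R-node.
There are at most two choices for the rotation system and the outer face of~$K(\mu)$.
If $\mu$ is a stalk, we apply Lemma~\ref{lem:unique} to each of them.
If $\mu$ is an arch and the left foot is prescribed, we first add a new source as described above.
This bounds the number of embeddings we have to consider.

\begin{lemma}
\label{lem:two}
For an S- or R-node~$\mu$, the digraph $K(\mu)$ has at most two admissible embeddings, provided that the left foot is prescribed if $\mu$ is an arch.
They can be computed in time linear in the size of the skeleton.
\end{lemma}

\section{Single-Sink Digraphs}
\label{sec:sink}

Given a single-sink digraph, we reverse all edges and obtain a digraph~$G$ with a single source~$s$.
This exchanges in-lists and out-lists, so we restate what a conflict is.
An edge is \emph{right-covered} if it is not last in the out-list of its tail, and \emph{left-covered} if it is not first.
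A \emph{clash} consists of a right-covered edge and a left-covered edge that follows it in an in-list.
By Theorem~\ref{thm:char}, we have to decide whether $G$ has an upward embedding without clashes.
We first reduce this to the biconnected case and then process the SPQR-tree bottom-up.

\subsection{Covers and Blocks}

Most covers that a subgraph receives from outside are harmless.
Let $H$ be a connected subgraph of an upward embedded digraph whose other edges all lie in the outer face of~$H$.
Consider a clash between edges $e$ and~$e'$ of~$H$, where $e$ precedes~$e'$, and suppose that $e$ is not right-covered within~$H$.
The covering edge lies in the angle of~$H$ that follows~$e$ clockwise at its tail.
So the outer face of~$H$ is on the right of~$e$.
Because $e'$ follows~$e$, the angle to the right of~$e$ at its head is a top in this face.
This is impossible if $H$ has a single source.
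If $H$ is an admissibly embedded arch, it means that $e$ is the last outgoing edge of the left foot.
The argument for~$e'$ is symmetric.

\begin{lemma}
\label{lem:cover}
In this situation, if $H$ has a single source, every clash between two edges of~$H$ is already a clash within~$H$.
If $H$ is an admissibly embedded arch, the only outside covers that can matter for such a clash are a right cover of the last edge of the left foot and a left cover of the first edge of the right foot.
\end{lemma}

Each block of~$G$ has a single source, namely its vertex closest to~$s$.
Suppose that all blocks have clash-free embeddings.
We assemble them in the order of their distance from~$s$.
The next block~$B$ meets the part~$G'$ built so far only in its source~$c$.
We may insert the out-list of~$B$ at any position of the out-list of~$c$ in~$G'$, by shrinking a drawing of~$B$ into a narrow wedge above~$c$.
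This changes no in-list, and by Lemma~\ref{lem:cover} it creates no clash in~$B$.

It remains to protect~$G'$.
If $c$ has no outgoing edge in~$G'$, there is nothing to do.
If it has at least two, we insert $B$ between them, and no edge of~$G'$ gets a new cover.
Otherwise, let $e$ be the only outgoing edge of~$c$ in~$G'$.
If no right-covered edge precedes~$e$ in its in-list, we put $B$ to the left of~$e$.
If one does, then no left-covered edge follows~$e$, and we put $B$ to the right of~$e$.
In neither case does a clash arise.
Conversely, deleting edges never creates a clash.

\begin{lemma}
\label{lem:blocks}
A single-source digraph has a clash-free upward embedding if and only if each of its blocks has one.
\end{lemma}

\subsection{Tables}

Let $G$ be biconnected and take the SPQR-tree from Section~\ref{sec:markers}.
Lemma~\ref{lem:cover} suggests what the rest of~$G$ can ask of a component.

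A \emph{request} for a stalk is a triple $(p,q,d)$ with $p,q\in\{0,1\}$ and $d\in\{\bot,R,L\}$.
A clash-free admissible embedding \emph{meets} it if the following holds.
The left part is empty if $p=0$, and the right part is empty if $q=0$.
No incoming edge of~$v$ is right-covered if $d=R$, and none is left-covered if $d=L$.

A request for an arch assigns $0$ or~$1$ to each pole.
Given an admissible embedding, append a pendant edge to the out-list of the left foot if its value is~$1$, and prepend one to the out-list of the right foot if its value is~$1$.
The embedding \emph{meets} the request if the result has no clash.
By mirroring, a request that can be met can be met with either pole as the left foot.

The \emph{table} $T(\mu)$ is the set of requests that some embedding of~$G(\mu)$ meets.
It has at most twelve entries, and for a Q-node it contains all requests.

Let $\mu$ be an inner node and suppose that we know the table~$T_i$ of each child~$i$.
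Fix a request for~$\mu$ and an admissible embedding of~$K(\mu)$.
We build a formula~$\Phi$ with four variables for each stalk child~$i$.
The variables $p_i$ and~$q_i$ permit a left and a right part.
The variables $\rho_i$ and~$\lambda_i$ promise that no edge that the child contributes to the in-list of its pole~$v$ is right-covered or left-covered, respectively, in the composition.

For an edge~$g$ of~$K(\mu)$ with tail~$x$, we express by $\rc(g)$ whether some edge will follow the edges that replace~$g$ in the out-list of~$x$.
It is true if $g$ is not last in that list, and also if $x$ is the left foot of~$\mu$ and the request assigns~$1$ to~$x$.
Otherwise it is~$q_j$, where $j$ is the last child in the in-list of~$x$, or false if this list is empty.
Define $\lc(g)$ symmetrically, using the right foot and~$p_j$ for the first child~$j$.
The formula~$\Phi$ consists of the following conditions.

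\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $p_i$ is false unless the marker of~$i$ is first in its in-list, and $q_i$ is false unless it is last.
\item If $i$ immediately precedes~$j$ in the in-list of a skeleton vertex, then $\rho_i\lor\lambda_j$ and $\lambda_i\Rightarrow\lambda_j$.
\item If a stalk~$i$ with marker~$g$ contains the edge between its poles, then $\rho_i\Rightarrow\lnot\rc(g)$ and $\lambda_i\Rightarrow\lnot\lc(g)$.
\item For each stalk~$i$, we have $(p_i,q_i,\bot)\in T_i$.
Moreover, $\rho_i$ implies $(p_i,q_i,R)\in T_i$, and $\lambda_i$ implies $(p_i,q_i,L)\in T_i$.
\item Let $i$ be an arch whose marker has the edge~$g$ at its left foot and the edge~$g'$ at its right foot.
Then $T_i$ contains the request that assigns $\rc(g)$ and $\lc(g')$ to these two poles, respectively.
\item Let $\mu$ be a stalk with request $(p,q,d)$, and let $i_1,\dots,i_k$ be the in-list of its pole~$v$.
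If $p=0$, the left part of~$K(\mu)$ is empty and $p_{i_1}$ is false.
If $q=0$, the right part of~$K(\mu)$ is empty and $q_{i_k}$ is false.
If $d=R$, all $\rho_{i_j}$ are true, and if $d=L$, all $\lambda_{i_j}$ are true.
\item If a stalk~$i$ is alone in its in-list, then $\rho_i$ and~$\lambda_i$ are false unless (C6) makes them true.
\end{enumerate}

\begin{lemma}[$\star$]
\label{lem:formula}
The formula~$\Phi$ is satisfiable if and only if some composition with the fixed embedding of~$K(\mu)$ meets the request.
\end{lemma}

Only (C4) mentions three variables at once.
If $i$ is alone in its in-list, then $\rho_i$ and~$\lambda_i$ are constants by (C6) and~(C7).
Otherwise, one of $p_i$ and~$q_i$ is a constant by~(C1).
So each condition depends on at most two variables, and $\Phi$ is a 2-SAT instance of size linear in the skeleton.
It can be solved in linear time~\cite{apt}.
Together with Lemmas~\ref{lem:decompose} and~\ref{lem:two}, this handles all S- and R-nodes.

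\subsection{P-Node Reduction}

A P-node has too many embeddings to try them all.
However, all but a few of its children must be able to tolerate any position.
Call an arch child \emph{loose} if its table contains the request that assigns~$1$ to both poles.
Call a stalk child \emph{loose} if it is not a single edge and its table contains $(0,0,R)$.
By mirroring, its table then contains $(0,0,L)$ as well.

\begin{lemma}[$\star$]
\label{lem:pnode}
Let $\mu$ be a P-node.
\begin{enumerate}[label=(\roman*)]
\item If $\mu$ has at least four arch children, deleting a loose one does not change~$T(\mu)$.
\item If $\mu$ has at least three stalk children, deleting a loose one does not change~$T(\mu)$.
\item If $T(\mu)$ is not empty, at most two arch children and at most four stalk children are not loose.
\end{enumerate}
\end{lemma}

We apply (i) and (ii) as long as possible.
If more than three arches or more than four stalks remain, the table is empty by~(iii).
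Otherwise $K(\mu)$ has constant size, and we apply Lemma~\ref{lem:formula} to each of its admissible embeddings.

\subsection{Computation in Quadratic Time}

Consider a block with source~$s$ that is not a single edge.
In every upward embedding, $s$ and some successor~$s^+$ of~$s$ lie on the outer face.
For each choice of~$s^+$, we build the SPQR-tree and compute all tables bottom-up.
On the way we record which pertinent graphs are stalks and which contain the edge between their poles.
Each node takes time linear in the size of its skeleton, so one choice of~$s^+$ takes time linear in the size of the block.
The block has a clash-free embedding if and only if, for some~$s^+$, the table of the root contains $(1,1,\bot)$.
By Lemma~\ref{lem:blocks}, it suffices to run this test on each block.
Reversing the edges again, we arrive at our main algorithmic result.

\begin{theorem}
\label{thm:sink}
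For a single-sink digraph with maximum in-degree~$\Delta$, it can be decided in $O(\Delta n)\subseteq O(n^2)$ time whether it has an upward-planar L-drawing.
\end{theorem}

A digraph with $k$ sinks has at most $n^k$ augmentations of the kind described in Lemma~\ref{lem:augment}(i).
By that lemma and Theorem~\ref{thm:char}, it has an upward-planar L-drawing if and only if one of these single-sink digraphs has one.

\begin{corollary}
For digraphs with $k$ sinks, the existence of an upward-planar L-drawing can be decided in $O(n^{k+2})$ time.
\end{corollary}

\section{Single-Source Digraphs}
\label{sec:source}

We now return to conflicts and consider digraphs with a single source.
Clashes concern in-lists, where the edges of a stalk always form an interval.
Conflicts concern out-lists, where a stalk can occupy either end of the list at its pole~$v$.
We use this freedom to encode a clause.

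\subsection{Wires and Frames}

A \emph{wire} is an arch with poles $u,v$ that contains the edges
\[
(u,a),\ (u,b),\ (a,b)\qquad\text{and}\qquad (v,a'),\ (v,b'),\ (a',b'),
\]
and two sinks $w,w'$ of degree two.
In an \emph{inverting} wire, the predecessors of~$w$ are $a,a'$ and those of~$w'$ are $b,b'$.
In a \emph{preserving} wire, the predecessors of~$w$ are $a,b'$ and those of~$w'$ are $b,a'$.
The edges $(u,b)$ and $(v,b')$ are \emph{live}.
A live edge is one of two incoming edges of its head.
It has \emph{type}~$\ell$ if it is last in the in-list, and type~$r$ if it is first.
So two live edges with a common tail form a conflict exactly if type~$r$ precedes type~$\ell$.

A \emph{frame} is a planar multigraph~$F$ with a spanning tree that is directed away from a root~$s$.
Some non-tree edges, none of them incident to~$s$, are designated as inverting or preserving wires.
The digraph $D(F)$ arises from~$F$ in two steps.
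First, replace the designated edges by wires and all other non-tree edges by arch markers.
Second, subdivide every edge that is not live.
Then $D(F)$ is simple and acyclic, and $s$ is its only source.
The lower half of a subdivided edge is the only incoming edge of its head, and the upper half is the only outgoing edge of its tail.
Hence only live edges can be in conflict.

A \emph{setting} of~$F$ consists of a planar rotation system and a type for each end of each wire.
The two ends must have different types for an inverting wire and equal types for a preserving wire.
At a vertex other than~$s$, we always order the wires clockwise, starting at the incoming tree edge.
The setting is \emph{valid} if at each such vertex the types form a word in~$\ell^*r^*$.
The marker decomposition shows that upward planarity imposes no further restriction.

\begin{lemma}[$\star$]
\label{lem:frame}
The digraph $D(F)$ is upward planar.
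It has a conflict-free upward embedding if and only if $F$ has a valid setting.
\end{lemma}

\subsection{The Reduction}

We reduce from planar monotone rectilinear 3-SAT, which is \textsf{NP}-complete~\cite{dbk}.
An instance comes with a planar drawing of its variable--clause incidence graph in which the variables $x_1,\dots,x_m$ lie on the $x$-axis in this order, and no edge crosses the axis.
The clauses above the axis have only positive literals, and those below have only negative literals.
By repeating literals, we may assume that each clause has exactly three.
We turn the drawing into a frame.

\begin{enumerate}
\item Add a root~$s$ to the left of~$x_1$ and the tree path $s,x_1,\dots,x_m$ along the axis.
\item Replace each edge between a variable and a clause by a path of two wires, a \emph{variable wire} and a \emph{clause wire}.
Their common vertex is a \emph{connector}.
\item Next to each variable wire, draw a tree path of length two from the variable to the connector.
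For each clause, pick one clause wire, and next to it draw a tree path of length two from the connector to the clause.
\item Let $z,y_1,y_2$ be the wires at a clause, in order.
Split the clause into two vertices joined by a tree edge $(u,v)$.
The vertex~$u$ gets the incoming tree edge and~$z$, and $v$ gets $y_1$ and~$y_2$.
Then $z$ precedes $(u,v)$ at~$u$, and $y_1$ precedes $y_2$ at~$v$.
\item The graph is now simple and plane.
Triangulate it with non-tree edges that are not wires.
The resulting graph~$F_1$ is triconnected.
\item For each clause, replace $(u,v)$ by the tree edges $(u,q)$, $(q,v)$ and $(q,p)$, where $p$ and~$q$ are new.
Join $p$ to each of $u$ and~$v$ by a \emph{pair} of parallel wires, one inverting and one preserving.
Call the resulting frame~$F$.
\end{enumerate}

Mirroring a setting and swapping all types preserves validity.
So we may assume that the rotation system of~$F_1$ is the one constructed above.
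Each graph inserted in Step~6 becomes a~$K_4$ with two doubled edges when the edge $uv$ is added.
Hence the only remaining choices for the rotation system are the order within each pair and, for each clause, the side of the path $u,q,v$ on which $p$ lies.
The two wires of a pair are consecutive at both ends.
At~$u$, the pair follows~$z$.
At~$v$, it either precedes both $y_1$ and~$y_2$ or follows both, and we are free to choose which.

Each wire has two possible assignments of types.
For variable and clause wires, we call them \emph{on} and \emph{off}.
A variable wire is on if its type at the variable is~$r$ for a positive literal, and $\ell$ for a negative literal.
The clause wires $z$, $y_1$ and~$y_2$ are on if their types at $u$ and~$v$ are $\ell$, $r$ and~$\ell$, respectively.
We have not yet said which of these wires are inverting.
At a connector, only the word~$r\ell$ is invalid.
We choose the kinds of its two wires so that this word appears exactly when the clause wire is on and the variable wire is off.

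The two wires of a pair have the same type at exactly one of its ends.
At the other end we call the pair \emph{mixed}.
We can choose the end where the types agree, as well as their common value.
By ordering the two wires suitably, we can then make the mixed end read~$\ell r$.

Suppose that $F$ has a valid setting.
At a variable, the wires of positive literals precede those of negative literals.
So it is impossible that wires of both signs are on.
Set a variable to true if and only if the wire of one of its positive literals is on.
Then every variable wire that is on belongs to a true literal, and by validity at the connectors so does every clause wire that is on.
Assume that all three wires of some clause are off.
Then $z$ has type~$r$, so the pair at~$u$ reads~$rr$.
The wires $y_1,y_2$ read~$\ell r$, so the pair at~$v$ reads $\ell\ell$ if it comes first and $rr$ if it comes last.
Thus both pairs are mixed at~$p$, and an~$r$ precedes an~$\ell$ there.
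This contradicts validity, so all clauses are satisfied.

Conversely, take a satisfying assignment.
Give all wires at a variable the type~$r$ if it is true and the type~$\ell$ if it is false.
Then exactly the variable wires of true literals are on.
In each clause, switch on the clause wire of one true literal and switch off the other two.
Now all variables and connectors are valid.
Set the pairs as follows, where brackets mark the pair.
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\text{wire that is on} & \text{word at } u & \text{word at } v\\ \hline
z & \ell\,[\ell r] & [\ell\ell]\,\ell\,r\\
y_1 & r\,[rr] & [\ell r]\,r\,r\\
y_2 & r\,[rr] & \ell\,\ell\,[\ell r]
\end{array}
\]
In each row, exactly one pair is mixed at~$p$.
Let the other pair read $\ell\ell$ at~$p$ if it comes first there, and $rr$ otherwise.
The resulting setting is valid.

By Lemma~\ref{lem:frame} and Theorem~\ref{thm:char}, the formula is satisfiable if and only if $D(F)$ has an upward-planar L-drawing.
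The digraph $D(F)$ has linear size, and it is biconnected because $F_1$ is.
Finally, the problem lies in \textsf{NP} for arbitrary digraphs, since we can guess a list system and check it with Lemma~\ref{lem:count} and Theorem~\ref{thm:char}.

\begin{theorem}
\label{thm:source}
Deciding whether a digraph has an upward-planar L-drawing is \textsf{NP}-complete, even for biconnected upward planar digraphs with a single source.
\end{theorem}

\section{Conclusion}

We have determined the complexity of finding upward-planar L-drawings for plane digraphs, for single-sink digraphs and for single-source digraphs.
The marker decomposition behind the UP-tree yields both the algorithm for one sink and the hardness proof for one source.
We do not know whether the single-sink case can be solved in linear time, or whether the problem is fixed-parameter tractable in the number of sinks.
A further question of Angelini et al.~\cite{accd}, on series-parallel digraphs with many sources and sinks, also remains open.

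\appendix

\section{Omitted Proofs from Section~\ref{sec:conflicts}}

\begin{proof}[of Lemma~\ref{lem:augment}]
Take an upward planar polyline drawing with the given embedding, and place $t$ above it.
We treat the sinks of~$G$ one at a time.
From a sink, draw a $y$-monotone curve upward until it comes close to an edge, and follow this edge towards its head.
If the angle that the curve reaches there is flat, follow the outgoing edge of this angle.
If it is large, continue upward as in the beginning.
If it is a top, end the curve there.
In this way the curve either ends in a top or can be led to~$t$ without crossings.
Add it as a new edge.

Each new edge enters~$t$ or is inserted between two edges of an in-list.
So the edges of~$G$ that were first or last in their in-lists remain so.
Moreover, each new edge is the only outgoing edge of its tail.
Hence no conflict arises, which proves~(i).

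For (ii), also place a vertex~$s$ below the drawing.
By the same procedure, performed downward, give every source of~$G$ an incoming edge, and subdivide these edges once.
This changes no nonempty in-list.
Each edge added in this step is the only incoming edge of its head, so it is in no conflict.
Finally, add $(s,t)$ to the left of everything.
This affects only the incoming edges of~$t$.
At the tail of such an edge, all other outgoing edges were added in the previous step, and therefore there is still no conflict.
\qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:markers}}

\begin{proof}[of Lemma~\ref{lem:compose}]
Read the edges of a component at one of its poles clockwise, starting at the outer angle.
At a source, this gives the out-list.
At the pole~$v$ of a stalk, it gives the right part, the reversed in-list and the left part.
By compatibility, the rotation system of the composition arises from that of~$K$ by substituting these sequences for the marker edges.
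This is the usual substitution of planar embeddings at two poles.
So one rotation system is planar if and only if the other is.
The faces of~$D$ are the inner faces of the components, and the faces of~$K$ with each side of a marker replaced by the corresponding side of its component.

The sources of~$D$ are those of~$K$, and their large angles lie in corresponding faces.
No inner face of a component contains the large angle of a source, either before or after the composition.
Every top of~$D$ is a top of a component or lies between two stalks that are consecutive in an in-list of~$K$.
Tops of the second kind correspond to the tops of~$K$ at the poles of the markers.
A stalk has no top on its sides.
An arch has exactly one, and it is on the same side as the top of its marker, because the left feet agree.

Hence the inner faces of the components keep the value $\delta=1$, and every other face of~$D$ has the same value as the corresponding face of~$K$.
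The claim follows from Lemma~\ref{lem:count}.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:decompose}]
Take an admissible embedding of~$G(\mu)$, and draw the parent edge in its outer face.
Let $H$ be a child, with the induced embedding.
As always in an SPQR-tree, the parent edge and all edges outside~$H$ lie in the outer face of~$H$.
In particular, both poles of~$H$ are on this face.

Let $x$ be a source of~$H$.
If $x$ has an incoming edge in~$G(\mu)$, this edge lies in the large angle of~$H$ at~$x$.
Otherwise, the large angle of~$G(\mu)$ at~$x$ belongs to the outer face and is contained in the large angle of~$H$.
In both cases the large angle of~$H$ at~$x$ is its outer angle.
So the embedding of~$H$ is admissible, and the edges of~$H$ form an interval in the out-list of~$x$.

Now let $H$ be a stalk and consider its pole~$v$.
All other edges at~$v$ lie in the outer angle of~$H$, which is not a top.
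So the incoming edges of~$H$ form an interval in the in-list of~$v$.
Suppose that the left part of~$H$ is nonempty.
Then no other edge lies between the first incoming edge of~$H$ and the left part, or within the left part.
Hence this interval is a prefix of the in-list, and the left part is a prefix of the out-list.
The right part is symmetric.

Replace each of these intervals by the marker edge, and delete all left and right parts of children.
Order the in-list at the sink of each arch marker so that the left feet agree.
This gives a compatible list system of~$K(\mu)$ whose composition with the children is the given embedding.
By Lemma~\ref{lem:compose}, it is an upward embedding.

The proof of Lemma~\ref{lem:compose} shows that, for any composition, the outer angles at the poles, the large angles of the sources and the tops on the two sides correspond in $K(\mu)$ and~$G(\mu)$.
So one embedding is admissible if and only if the other is, and the left feet agree.
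If $\mu$ is a stalk, the edges before the outer angle at~$v$ are the left part of the first child and the edges that replace the left part of~$K(\mu)$.
The same holds on the right.
\qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:sink}}

\begin{proof}[of Lemma~\ref{lem:formula}]
If $\mu$ is an arch, we regard the pendant edges of its request as part of the composition.
We use the following fact.
An edge that a stalk child contributes to the in-list of its pole~$v$ can be covered from outside the child only if it is the edge between the poles.
Indeed, the tail of any other such edge has all its edges in the child.

Suppose that a composition meets the request.
Let $p_i$ and~$q_i$ say whether the parts of child~$i$ are nonempty.
Then $\lc$ and~$\rc$ describe exactly the covers that the children receive at their sources.
Consider the in-list of a skeleton vertex.
If it belongs to the pole~$v$ of a stalk~$\mu$ and $d\ne\bot$, make exactly those variables $\rho_i,\lambda_i$ true that (C6) prescribes.
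Otherwise, let the \emph{apex} be the first child that contributes a right-covered edge to this list, or the last child if there is none.
Make $\rho_i$ true exactly before the apex and $\lambda_i$ true exactly after it.
As there is no clash, all these promises are kept.
Conditions (C2) and (C7) hold by construction, (C1) holds by compatibility, and (C6) holds by Lemma~\ref{lem:decompose}.
The promises imply (C3), and the embeddings of the children witness (C4) and~(C5).

Conversely, take a satisfying assignment.
We choose a value~$d_i$ for each stalk child.
In the in-list of the pole~$v$ of a stalk~$\mu$ with $d\neq\bot$, let $d_i=d$ for all children.
In any other in-list, let the apex be the first child whose variable~$\rho_i$ is false, or the last child if there is none.
By (C2), $\lambda_i$ is true for all children after the apex.
Let $d_i=R$ before the apex, $d_i=\bot$ at the apex, and $d_i=L$ after it.
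By (C4), each stalk~$i$ has an embedding that meets $(p_i,q_i,d_i)$.
By (C5), each arch has an embedding that meets the request stated there and has the same left foot as its marker.
By (C1), these embeddings are compatible with that of~$K(\mu)$, so their composition is admissible.

A child is covered at one of its sources only if the corresponding value of $\lc$ or~$\rc$ is true.
By Lemma~\ref{lem:cover}, there is thus no clash between two edges of the same child.
A clash between edges of different children would lie in the in-list of a skeleton vertex, where only stalks contribute edges.
By (C3) and the fact above, a child with $d_i=R$ contributes no right-covered edge, and a child with $d_i=L$ contributes no left-covered edge.
Of any two children in an in-list, the earlier one has $d_i=R$ or the later one has $d_i=L$.
So there is no clash.
Finally, (C6), Lemma~\ref{lem:decompose} and the choice of the~$d_i$ ensure that the request of a stalk~$\mu$ is met.
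\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pnode}]
Since $G$ is acyclic, all stalk children have the same source~$u$.
Since $G$ is simple, at most one child contains the edge between the poles, and this child is a single edge.

We first show that two arch markers with the same left foot~$x$ and right foot~$x'$ are nested.
Let their sinks be $w$ and~$w'$, where $(x,w)$ precedes $(x,w')$.
In the $4$-cycle that they form, consider the face that contains the small angle at~$x$.
It has a top at~$w$ and none at~$w'$.
As $\delta$ cannot be~$0$, its angle at~$x'$ is small too.
This face lies to the left of $(x',w)$, so $(x',w')$ precedes $(x',w)$.
Hence both values in (C5) are true for the marker of~$w$, which we call the \emph{outer} one.

For (iii), take an embedding of~$K(\mu)$ and a satisfying assignment of its formula.
Among the arches with a given left foot, all but one are the outer one of some two, and therefore loose by~(C5).
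By (C2), at most one stalk has both $\rho_i$ and~$\lambda_i$ false.
Disregard this stalk, the first and the last stalk, and the single edge.
All other stalks are loose by (C1) and~(C4).

For (i) and (ii), note first that a request that is met is still met after deleting a child.
Indeed, the outer face only grows, no cover is added, and the parts only shrink.
If $\mu$ is an arch, its left foot is unchanged, as one sees by adding a new source before the deletion.
For the converse, take an embedding of the markers without the loose child and a satisfying assignment of its formula.
We insert the missing marker.

In case (i), two of the remaining arch markers have the same left foot.
Draw the new marker closely along the outer one of them, on the side that faces the other.
No value of $\lc$ or~$\rc$ changes, the embedding stays admissible with the same left foot if $\mu$ is an arch, and no part changes from empty to nonempty.
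Condition (C5) holds for the new marker because its arch is loose.

In case (ii), let $i$ and~$j$ be the first two stalks in the in-list of~$v$.
Draw the marker of the loose stalk~$h$ closely to the right of the marker of~$i$.
The marker of~$i$ already precedes that of~$j$ in the out-list of~$u$, so again no value of $\lc$ or~$\rc$ changes.
Let $p_h$ and~$q_h$ be false, let $\rho_h$ be true, and let $\lambda_h=\lambda_j$.
Then (C1), (C2) and (C6) remain satisfied, and (C3) does not apply to~$h$.
Condition (C4) holds because $h$ is loose.

In both cases the request is met by Lemma~\ref{lem:formula}.
\qed
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:source}}

\begin{proof}[of Lemma~\ref{lem:frame}]
Subdividing edges does not affect upward embeddings or types, so we ignore the subdivision vertices.

A wire together with a path between its poles is a subdivision of the triangular prism.
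It therefore has exactly two planar rotation systems, which are mirror images of each other.
In both, the two triangles bound faces.
The type of $(u,b)$ is determined by the rotation at~$b$, and hence by the orientation of the face $u,a,b$.
In the same way, the type of $(v,b')$ is determined by the orientation of the face $v,a',b'$.
The two triangular faces of a prism have opposite orientations when their vertices are listed in matching order.
So the two types differ in an inverting wire and agree in a preserving wire.
The two rotation systems give the two possible assignments of types.

Each of the two rotation systems belongs to an admissible embedding of the wire with either left foot.
Indeed, the inner faces are the two triangles, which have their tops at $b$ and~$b'$, and a middle face.
Each of $w$ and~$w'$ has one angle in the middle face and one in the outer face, and these two outer angles are on different sides.
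Give one of the two sinks its top in the middle face and the other its top in the outer face.
Put the large angles of the poles in the outer face.
Both choices satisfy Lemma~\ref{lem:count}, and they have different left feet.

Now take any setting of~$F$, and choose an outer face incident to~$s$.
Let $K$ arise from~$F$ by replacing all non-tree edges with arch markers.
Every vertex of~$F$ other than~$s$ has exactly one incoming edge in~$K$.
Let its out-list be the clockwise order after this edge, and put the large angle of~$s$ in the outer face.
The duals of the non-tree edges form a spanning tree of the dual graph, which we root at the outer face.
Put the top of each marker in the incident face that is farther from the root.
Then every inner face has exactly one top and the outer face has none.
By Lemma~\ref{lem:count}, this is an upward embedding of~$K$.

Give each wire the admissible embedding with the types of the setting and the left foot of its marker.
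By Lemma~\ref{lem:compose}, the composition is an upward embedding of~$D(F)$.
Its live edges appear in the out-lists in the order of the setting.
So it is conflict-free if the setting is valid.

Conversely, take a conflict-free upward embedding of~$D(F)$.
In each wire, choose a path between the poles that contains both live edges.
These paths, the remaining markers and the tree form a subdivision of~$F$, and thus induce a planar rotation system of~$F$.
Each wire forms a subdivided prism with the tree path between its poles, so the types of its live edges fit its kind.
We obtain a setting.
At each vertex of~$F$ other than~$s$, the out-list is the clockwise order after the incoming tree edge.
As there is no conflict, the setting is valid.
\qed
\end{proof}

\end{document}
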